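\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Bra}{{\mathcal B}_{r,\alpha}}
\newcommand{\bn}[1]{\|#1\|_{\Bra}}
\newcommand{\on}[2]{\|#1\|_{{\mathcal B}(\ell^{#2})}}

\begin{document}

\title[Polynomial control by weighted conjugation]
{Polynomial control of matrices on graphs by weighted conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear models of large networks lead to matrices that are indexed by the
vertices of a graph and decay away from the diagonal. For such matrices in
Beurling algebras, Shin and Sun obtained polynomial estimates for lower
$\ell^p$-stability bounds, for inverses and for powers. We deduce all three
theorems from one elementary fact: conjugation by a suitable diagonal weight
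is a small perturbation in operator norm. An entry of the inverse is then
estimated in a single step, by a weight with one pole at its row index and
another at its column index. No covering, partition of unity, auxiliary
algebra or iteration is needed. The argument also removes the doubling and
normality hypotheses, lowers the exponent in the stability estimate, and
saves a factor $n$ in the estimate for the $n$-th power.
\end{abstract}

\maketitle

\section{Introduction}

In a large network of sensors or other agents, the influence of one agent on
another usually weakens with the number of links between them \cite{CJS}. A
linear model of the network is a matrix $A=(a(x,y))_{x,y\in V}$ on a
connected simple graph ${\mathcal G}=(V,E)$, with entries that decay in the
geodesic distance $\rho(x,y)$. To compute with it, one needs bounds for its
stability, its inverse and its powers that do not depend on the size of the
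network. Such bounds are the three main theorems of Shin and Sun
\cite[Theorems 4.1, 5.1 and 6.1]{SS}. This paper gives them a short common
proof.

Our only assumption on the graph is polynomial growth: for some constants $D$
and $d\ge 0$,
\begin{equation}\label{growth}
\#\{y\in V:\rho(x,y)\le R\}\le D(R+1)^d,\qquad x\in V,\ R\ge 0.
\end{equation}
In \cite{SS}, $d$ is the Beurling dimension of ${\mathcal G}$. Fix
$1\le r\le\infty$ and $\alpha>d/r'$, where $1/r+1/r'=1$. Put
$h_A(t)=\sup_{\rho(x,y)\ge t}|a(x,y)|$ for real $t\ge0$. The {\em Beurling
algebra} $\Bra$ of \cite{Sun11,SS} consists of the matrices with finite norm
\[
\bn{A}=\begin{cases}
\big(\sum_{n=0}^\infty h_A(n)^r(n+1)^{\alpha r+d-1}\big)^{1/r}
 &\text{if } r<\infty,\\
\sup_{n=0,1,\dots}h_A(n)(n+1)^\alpha&\text{if } r=\infty.
\end{cases}
\]
The case $r=\infty$ is Jaffard's class \cite{Jaf}. All estimates will be
written in terms of
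\[
\sigma=\alpha+d/r,\qquad \beta=\alpha-d/r'=\sigma-d>0,
\]
and the increasing function
\begin{equation}\label{nu}
\nu(\kappa)=\begin{cases}
\kappa^{1/\min(\beta,1)}&\text{if }\beta\ne1,\\
\kappa\,(\ln(1+\kappa))^{1/r'}&\text{if }\beta=1.
\end{cases}
\end{equation}

\smallskip
A number $A_p>0$ is a {\em lower $\ell^p$-stability bound} for $A$ if
$\|Ac\|_p\ge A_p\|c\|_p$ on $\ell^p$. For several classes of localized
matrices, the existence of such a bound does not depend on $p$
\cite{ABK,SS09,Sun11,Tes}. Shin and Sun made this quantitative for $\Bra$ on
doubling graphs \cite[Theorem 4.1]{SS}. Theorem \ref{stability.thm} below
gives
\[
A_p/A_q\le C\,\nu\big(\bn{A}/A_p\big)^{d|1/p-1/q|},
\]
which implies their estimate.

\smallskip
Jaffard \cite{Jaf} proved that polynomial off-diagonal decay passes from a
matrix to its inverse on $\ell^2$. Gr\"ochenig and Klotz \cite{GK} bounded
the Jaffard norm of the inverse by a polynomial. For $\Bra$, the inversion
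theorem of Shin and Sun \cite[Theorem 5.1]{SS} reads
\begin{equation}\label{inverse.intro}
\bn{A^{-1}}\le C\,\on{A^{-1}}{2}\,
\nu\big(\on{A^{-1}}{2}\bn{A}\big)^{\sigma}.
\end{equation}
They assume that the counting measure is normal, that is, that \eqref{growth}
has a matching lower bound. Theorem \ref{inverse.thm} is
\eqref{inverse.intro} without this assumption, and Example \ref{sharp.ex}
shows that the exponent is optimal when $\beta>1$. From
\eqref{inverse.intro} and Cauchy's formula, Shin and Sun derive a polynomial
bound for $\bn{A^n}$ \cite[Theorem 6.1]{SS}. Theorem \ref{power.thm} improves
that bound by a factor $n$.

\smallskip
The proof of \eqref{inverse.intro} in \cite{SS} develops the localization
method of Sj\"ostrand \cite{Sjo}. One chooses a net in the graph and cutoffs
around its points, and collects the norms of localized commutators in a
matrix indexed by the net. One then sums a Neumann series in a second
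Beurling algebra, and transfers the result back to the graph. The stability
theorem has a separate proof, with a bootstrap in the exponent. The closest
later work that we know keeps the localization scheme. Fang, Shin and Sun
\cite{FSS} use it for Muckenhoupt weights on doubling graphs, Fang and Shin
\cite{FS} for the Baskakov--Gohberg--Sj\"ostrand algebra, and Merz
\cite{Merz} for operator-valued Jaffard matrices; we do not treat these
extensions. Differential norm inequalities give short proofs that $A^{-1}$
stays in the algebra \cite{Sun05}, but the bound obtained in this way in
\cite[Corollary 3.3]{SS} is not polynomial.

We use instead the method of Combes and Thomas \cite{CT}; see
\cite[Chapter 10]{AW} for its matrix form. Let $W$ be the diagonal matrix of
a weight $w$. If $WAW^{-1}$ is close to $A$, then $WA^{-1}W^{-1}$ has norm at
most $2\on{A^{-1}}{2}$, and hence
\[
|A^{-1}(x,y)|\le 2\on{A^{-1}}{2}\,w(y)/w(x).
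\]
For $r=\infty$ the obvious weight is $w(z)=(1+\rho(z,y)/N)^\alpha$ with $N$
large. It fails, because the column of $WAW^{-1}$ with index $y$ need not
decay at all. The remedy is to share the exponent between the two indices.
The weight
\[
w(z)=\Big(\frac{N+\rho(z,y)}{N+\rho(z,x)}\Big)^{\alpha/2}
\]
has the same ratio $w(y)/w(x)$, and now Schur's test shows that $WAW^{-1}-A$
is small. To treat every $r$, we replace the power function by an average of
$h_A$.

We have not met this use of a weight with two poles elsewhere, but the tools
are classical. The average is that of Hardy's inequality. The bound
\eqref{3G} is the usual reason why Jaffard's class is an algebra, and it is
known in potential theory as a $3G$ inequality. Our weights have the form
$u^{1/p}v^{-1/p'}$ found in Jones's factorization theorem \cite{Jones}, and
our passage from $\ell^p$ to $\ell^q$ is the extrapolation argument of Rubio
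de Francia \cite{RdF}; see \cite{CU} for both. Beurling algebras were
connected with Muckenhoupt weights by Sun \cite{Sun11}. No result of these
papers is needed below: we use only Schur's test and the inequalities of
H\"older and Minkowski.

\smallskip
Section \ref{prelim.sec} compares sums over the graph with integrals. Section
\ref{conj.sec} proves the conjugation estimate. Sections \ref{stability.sec},
\ref{inverse.sec} and \ref{power.sec} apply it to stability, inversion and
powers, and they can be read independently of each other.

\smallskip
Notation: $C$ denotes a positive constant that depends only on $d,D,r,\alpha$
and may change from line to line. We write $p'$ for the exponent conjugate to
$p$, $\on{\cdot}{p}$ for the operator norm on $\ell^p=\ell^p(V)$, and
$\delta_x$ for the unit vector at $x$. The supremum of the empty set is $0$.
Products and powers of sequences, and inequalities between them, are
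pointwise.

\section{Preliminaries on graphs of polynomial growth}\label{prelim.sec}

For a nonincreasing function $f:[0,\infty)\to[0,\infty)$, set
\[
[f]=\|t^\sigma f(t)\|_{L^r((0,\infty),\,dt/t)}.
\]
This is the Beurling norm in a continuous variable. Indeed, for $r<\infty$
the integral $\int_n^{n+1}t^{\sigma r-1}dt$ is comparable to
$(n+1)^{\alpha r+d-1}$, and for $r=\infty$ we have $\sigma=\alpha$. So
monotonicity gives
\begin{equation}\label{norms}
[h_A]\le C\bn{A},\qquad
\bn{(f(\rho(x,y)))_{x,y\in V}}\le f(0)+C[f].
\end{equation}
For $N\ge1$, put $\omega(N)=N^{-\min(\beta,1)}$ if $\beta\ne1$, and
$\omega(N)=N^{-1}(\ln 2N)^{1/r'}$ if $\beta=1$.

\begin{prop}\label{sums.prop}
For $f$ as above, $x\in V$ and real $N\ge1$,
\begin{align}
f(N)&\le CN^{-\sigma}[f],\label{point}\\
\sum_{y\in V}f(\rho(x,y))&\le C\big(N^df(0)+N^{-\beta}[f]\big),
\label{total}\\
\sum_{y:\,\rho(x,y)<N}\frac{\rho(x,y)}{N}f(\rho(x,y))&\le C\omega(N)[f].
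\label{moment}
\end{align}
\end{prop}

\begin{proof}
The first estimate holds because $f\ge f(N)$ on $(0,N)$. For $k\in\{0,1\}$
and $s>0$ we have $s^kf(s)\le C\int_{s/2}^st^kf(t)\,dt/t$. Take $s=\rho(x,y)$
and sum over $y$. By \eqref{growth}, a given $t\ge1/2$ occurs for at most
$D(4t)^d$ vertices $y$. So for $1\le R\le R'\le\infty$, H\"older's inequality
gives
\begin{align*}
\sum_{y:\,R\le\rho(x,y)<R'}\rho(x,y)^kf(\rho(x,y))
&\le C\int_{R/2}^{R'}t^{d+k}f(t)\frac{dt}{t}\\
&\le C[f]\,\|t^{k-\beta}\|_{L^{r'}((R/2,R'),\,dt/t)}.
\end{align*}
The choice $(k,R,R')=(1,1,N)$ yields \eqref{moment}. The choice
$(0,N,\infty)$ yields \eqref{total}, since the vertices with $\rho(x,y)<N$
contribute at most $CN^df(0)$.
\end{proof}

Schur's test says that a matrix whose absolute row and column sums are at
most $S$ has norm at most $S$ on every $\ell^p$. By \eqref{norms} and
\eqref{total} with $N=1$, there is therefore a constant
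$C_1=C_1(d,D,r,\alpha)$ with
\begin{equation}\label{bounded}
\on{A}{p}\le C_1\bn{A},\qquad 1\le p\le\infty.
\end{equation}

\section{Conjugation of matrices with off-diagonal decay}\label{conj.sec}

In this section we attach to $A$ a family of weights, and show that
conjugation by any of them changes $A$ only slightly. The weights come from a
slowly varying majorant for the entries of $A$ far from the diagonal. Put
$m=\sigma+1$.

\begin{prop}\label{majorant.prop}
Let $0\ne A\in\Bra$ and $N\ge1$. There are a number $M\le CN^d$ and a
symmetric matrix $H$, with positive entries and $H(x,x)=1$, such that for all
$x,y,z\in V$:
\begin{itemize}
\item[(i)] $|a(x,y)|\le CN^{-\sigma}\bn{A}H(x,y)$ if $\rho(x,y)\ge N$;
\item[(ii)] $\bn{H}\le CN^\sigma$;
\item[(iii)] $H(x,z)\le e^{m\rho(x,y)/N}H(y,z)$;
\item[(iv)] $\sum_yH(x,y)\le M$ and $\sum_yH(x,y)H(y,z)\le MH(x,z)$.
\end{itemize}
\end{prop}

Given $A$ and $N$, fix such $M$ and $H$. Call a positive sequence $u$ on $V$
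{\em admissible} if
\begin{equation}\label{admissible}
Hu\le Mu\quad\text{and}\quad u(x)\le e^{m\rho(x,y)/N}u(y)
\ \text{ for all }x,y\in V.
\end{equation}
Properties (iii) and (iv) say that the constant $1$ and every column of $H$
are admissible. For a matrix $B$ and a positive sequence $w$, write
\[
B_w=\big(w(x)B(x,y)/w(y)\big)_{x,y\in V}.
\]

\begin{prop}\label{conj.prop}
There is a constant $L=L(d,D,r,\alpha)$ with the following property. Let
$1\le p\le\infty$, $A\in\Bra$ and $0<\varepsilon\le\on{A}{p}$, and put
\[
N=L\,\nu\big(\bn{A}/\varepsilon\big).
\]
Then $N\ge1$, and for all $u,v$ that are admissible for this $N$, the weight
$w=u^{1/p}v^{-1/p'}$ satisfies
\begin{equation}\label{conj}
\on{A_w-A}{p}\le\varepsilon/2.
\end{equation}
\end{prop}

The rest of the section proves the two propositions.

\begin{proof}[Proof of Proposition \ref{majorant.prop}]
Put $\eta=h_A(N)+N^{-\sigma}\bn{A}$. By \eqref{norms} and \eqref{point},
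$\eta\le CN^{-\sigma}\bn{A}$. Let $f_0=1$ on $[0,N]$ and $f_0=h_A/\eta$ on
$(N,\infty)$. Then $f_0$ is nonincreasing and $[f_0]\le CN^\sigma$. Define
\[
f(t)=m\int_0^1s^{m-1}f_0(st)\,ds,\qquad H(x,y)=f(\rho(x,y)).
\]
The function $f$ is nonincreasing, $f=1$ on $[0,N]$, and $f\ge f_0$. This
gives (i). Since $[f_0(s\,\cdot)]=s^{-\sigma}[f_0]$, Minkowski's inequality
gives $[f]\le m[f_0]\le CN^\sigma$, and (ii) follows from \eqref{norms}.

Next, $t^mf(t)=m\int_0^ts^{m-1}f_0(s)\,ds$ is positive and nondecreasing for
$t>0$. Hence
\begin{equation}\label{slow}
1\le f(t)/f(t')\le(t'/t)^m,\qquad 0<t\le t'.
\end{equation}
As $f$ is constant on $[0,N]$, it follows that $\ln f$ is Lipschitz with
constant $m/N$. This gives (iii).

By \eqref{total}, the row sums of $H$ are at most
$C(N^d+N^{\sigma-\beta})\le CN^d$. One of $\rho(x,y)$ and $\rho(y,z)$ is at
least $\rho(x,z)/2$, so \eqref{slow} gives
\begin{equation}\label{3G}
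H(x,y)H(y,z)\le2^mH(x,z)\big(H(x,y)+H(y,z)\big).
\end{equation}
Summing over $y$ proves (iv).
\end{proof}

\begin{proof}[Proof of Proposition \ref{conj.prop}]
Let $N\ge1$ be arbitrary for the moment. In the factorization
\[
H_w(x,y)=\Big(H(x,y)\frac{u(x)}{u(y)}\Big)^{1/p}
\Big(H(x,y)\frac{v(y)}{v(x)}\Big)^{1/p'},
\]
the sum of the first bracket over $x$ and the sum of the second over $y$ are
at most $M$, by \eqref{admissible}. Therefore $\on{H_w}{p}\le M$. This is
immediate for $p=\infty$, and for $p<\infty$ H\"older's inequality gives
\[
\|H_wc\|_p^p\le M^{p-1}\sum_{x,y}H(x,y)\frac{u(x)}{u(y)}|c(y)|^p
\le M^p\|c\|_p^p.
\]
The case $u=v=1$ gives $\on{H}{p}\le M$.

The entries of $A_w-A$ are $a(x,y)(w(x)/w(y)-1)$. Since $\ln w$ is Lipschitz
with constant $m/N$, and by Proposition \ref{majorant.prop}(i), their
absolute values are at most
\[
\begin{cases}
CN^{-1}\rho(x,y)\,h_A(\rho(x,y))&\text{if }\rho(x,y)<N,\\
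CN^{-\sigma}\bn{A}\big(H_w(x,y)+H(x,y)\big)&\text{if }\rho(x,y)\ge N.
\end{cases}
\]
Use Schur's test and \eqref{moment} for the first part, and the two norm
bounds above for the second. As $N^{-\sigma}M\le CN^{-\beta}\le C\omega(N)$,
we get
\begin{equation}\label{conjN}
\on{A_w-A}{p}\le C\omega(N)\bn{A}.
\end{equation}

It remains to choose $L$. Put $\kappa=\bn{A}/\varepsilon$, so that
$\kappa\ge1/C_1$ by \eqref{bounded}. Then $N=L\nu(\kappa)\ge1$ once
$L\ge1/\nu(1/C_1)$. If $\beta\ne1$, then
$\kappa\,\omega(N)=L^{-\min(\beta,1)}$. If $\beta=1$, then
$N\le L(1+\kappa)^2$, and so
\[
\kappa\,\omega(N)=\frac1L\Big(\frac{\ln2N}{\ln(1+\kappa)}\Big)^{1/r'}
\le\frac1L\Big(2+\frac{\ln2L}{\ln(1+1/C_1)}\Big)^{1/r'}.
\]
In both cases $\kappa\,\omega(N)\to0$ as $L\to\infty$, uniformly in $\kappa$.
For large $L$, \eqref{conjN} thus gives \eqref{conj}.
\end{proof}

\section{Control of $\ell^p$-stability bounds}\label{stability.sec}

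In this section we compare lower stability bounds for two arbitrary
exponents.

\begin{thm}\label{stability.thm}
Assume \eqref{growth}. Let $1\le p,q,r\le\infty$ and $\alpha>d/r'$, and let
$A\in\Bra$ have a lower $\ell^p$-stability bound $A_p>0$. Put
$\kappa=\bn{A}/A_p$. Then $A$ has a lower $\ell^q$-stability bound $A_q>0$
with
\begin{equation}\label{stability}
\bn{A}/A_q\le C\kappa\,\nu(\kappa)^{d|1/p-1/q|}.
\end{equation}
\end{thm}

To compare this with \cite[Theorem 4.1]{SS}, put
$t=d|1/p-1/q|/\min(\beta,1)$. Let $\tilde\kappa=\kappa$ if $\beta\ne1$, and
$\tilde\kappa=\kappa\ln(1+\kappa)$ if $\beta=1$. The bound proved there is
$C\tilde\kappa^{\gamma}$, where $\gamma=(1-t/K_0)^{-K_0}$ and
$K_0>d/\min(\beta,1)$ is an integer. Since $\kappa\ge1/C_1$, the right side
of \eqref{stability} is at most $C\tilde\kappa^{1+t}$. Moreover
$1+t\le e^t\le\gamma$, and $\gamma$ is bounded uniformly in $p$ and $q$. So
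\eqref{stability} implies that bound.

\begin{proof}[Proof of Theorem \ref{stability.thm}]
We may assume that $\theta=1/p-1/q\ne0$. Apply Proposition \ref{conj.prop}
with $\varepsilon=A_p$. Since $M\le C\nu(\kappa)^d$, it suffices to prove
\begin{equation}\label{goal}
A_p\|c\|_q\le2M^{|\theta|}\|Ac\|_q,\qquad 0\ne c\in\ell^q.
\end{equation}

Let $g\ge0$ with $\|g\|_1=1$, and put $G=Hg$. Then $G\ge g$ and
$\|G\|_1\le M$. As an average of columns of $H$, the sequence $G$ is
admissible. So is $G^\tau$ for $0<\tau\le1$, because
$H(G^\tau)\le(HG)^\tau(H1)^{1-\tau}\le MG^\tau$. Note that
$-1/p'\le\theta\le1/p$. Take $(u,v)=(G^{p\theta},1)$ if $\theta>0$, and
$(u,v)=(1,G^{-p'\theta})$ if $\theta<0$. In both cases $w=G^\theta$. By
\eqref{conj}, $A_w$ has the lower $\ell^p$-stability bound $A_p/2$. Since
$A_w(wc)=wAc$, we obtain
\begin{equation}\label{weighted}
A_p\|G^\theta c\|_p\le2\|G^\theta Ac\|_p
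\quad\text{if }c\in\ell^q\text{ and }G^\theta c\in\ell^p.
\end{equation}

Suppose that $\theta>0$. H\"older's inequality gives
$\|G^\theta b\|_p\le M^\theta\|b\|_q$ for every $b\in\ell^q$. So
\eqref{weighted} applies to every $c\in\ell^q$, and it yields
$A_p\|g^\theta c\|_p\le2M^\theta\|Ac\|_q$. To get \eqref{goal}, take
$g=|c|^q/\|c\|_q^q$ if $q<\infty$, and let $g$ run over all $\delta_x$ if
$q=\infty$.

Suppose that $\theta<0$. Then $q<\infty$, so by density we may assume that
$c$ has finite support. We have $Ac\ne0$ by $\ell^p$-stability, and we take
$g=|Ac|^q/\|Ac\|_q^q$. From $G\ge g$ we get
$G^\theta|Ac|\le\|Ac\|_q\,G^{\theta}g^{1/q}$ and
$\|G^\theta g^{1/q}\|_p\le1$. H\"older's inequality and \eqref{weighted} now
give
\[
A_p\|c\|_q\le A_pM^{|\theta|}\|G^\theta c\|_p
\le2M^{|\theta|}\|G^\theta Ac\|_p\le2M^{|\theta|}\|Ac\|_q.\qedhere
\]
\end{proof}

\section{Norm-controlled inversion}\label{inverse.sec}

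In this section we show that $H$ dominates the inverse of $A$ entry by entry,
up to the factor $2\on{A^{-1}}{2}$. This gives the following theorem.

\begin{thm}\label{inverse.thm}
Assume \eqref{growth}. Let $1\le r\le\infty$ and $\alpha>d/r'$, and let
$A\in\Bra$ be invertible on $\ell^2$. Put $\kappa=\on{A^{-1}}{2}\bn{A}$. Then
$A^{-1}\in\Bra$ and
\begin{equation}\label{inverse}
\bn{A^{-1}}\le C\,\on{A^{-1}}{2}\,\nu(\kappa)^\sigma.
\end{equation}
\end{thm}

Written out, the last factor is
\[
\nu(\kappa)^\sigma=\kappa^{(\alpha+d/r)/\min(\alpha-d/r',1)}\times
\begin{cases}
1&\text{if }\alpha\ne1+d/r',\\
(\ln(1+\kappa))^{(d+1)/r'}&\text{if }\alpha=1+d/r',
\end{cases}
\]
exactly as in \cite[Theorem 5.1]{SS}. For $\beta>1$ it equals
$\kappa^\sigma$, and \cite[Example 5.2]{SS} rules out exponents below
$\sigma-1$. Letting the entries of that bidiagonal example vary rules out
every exponent below $\sigma$.

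\begin{ex}\label{sharp.ex}
Suppose that ${\mathcal G}$ has infinite diameter. Let $k\ge1$, $n=4^k$ and
$l=n+2k$, and choose a geodesic path $x_0,\dots,x_l$. Put $\pi_j=2^j$ for
$0\le j\le k$, $\pi_j=2^k$ for $k\le j\le k+n$, and $\pi_j=2^{j-n}$ for
$k+n\le j\le l$. Let $A=I-T$, where the only nonzero entries of $T$ are
$T(x_j,x_{j-1})=\pi_j/\pi_{j-1}\in\{1,2\}$. Then $1\le\bn{A}\le C$. The
nonzero entries of $A^{-1}-I$ are $\pi_j/\pi_i$, at $(x_j,x_i)$ with $j>i$.
Since $\sum_j\pi_j^2\le3n^2$ and $\sum_i\pi_i^{-2}\le3$, the
Hilbert--Schmidt norm of $A^{-1}-I$ is at most $3n$. Also
$A^{-1}(x_l,x_0)=n$. Hence $n\le\on{A^{-1}}{2}\le4n$, whereas
$\bn{A^{-1}}\ge n^{1+\sigma}/C$ by \eqref{norms} and \eqref{point}.
\end{ex}

We make no claim of optimality for $\beta\le1$.

\begin{proof}[Proof of Theorem \ref{inverse.thm}]
Apply Proposition \ref{conj.prop} with $p=2$ and
$\varepsilon=1/\on{A^{-1}}{2}$, so that $N=L\nu(\kappa)$. Fix $x,y\in V$, and
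let $u$ and $v$ be the columns of $H$ with indices $x$ and $y$. Then
\[
w(z)=\Big(\frac{H(z,x)}{H(z,y)}\Big)^{1/2},\qquad
\frac{w(x)}{w(y)}=\frac1{H(x,y)}.
\]
By Proposition \ref{majorant.prop}(iii), $w$ and $1/w$ are bounded. Hence
$A_w$ is invertible on $\ell^2$, with inverse $(A^{-1})_w$. By \eqref{conj},
$\|A_wc\|_2\ge(\varepsilon/2)\|c\|_2$ for all $c\in\ell^2$, so this inverse
has norm at most $2/\varepsilon$. The same bound holds for its $(x,y)$ entry,
which means that
\begin{equation}\label{entry}
|A^{-1}(x,y)|\le2\on{A^{-1}}{2}\,H(x,y).
\end{equation}
The matrix $H$ does not depend on $x$ and $y$, and $\bn{H}\le CN^\sigma$.
This proves \eqref{inverse}.
\end{proof}

\section{Norm-controlled powers}\label{power.sec}

In this section we estimate powers directly, without passing through the
resolvent.

\begin{thm}\label{power.thm}
Assume \eqref{growth}. Let $1\le p,r\le\infty$, $\alpha>d/r'$ and
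$0\ne A\in\Bra$. Then for every integer $n\ge1$,
\begin{equation}\label{power}
\bn{A^n}\le C\,\on{A}{p}^n\;
\nu\Big(\frac{n\bn{A}}{\on{A}{p}}\Big)^{\sigma}.
\end{equation}
\end{thm}

The estimate of \cite[Theorem 6.1]{SS} is the case $p=2$ of \eqref{power}
with an extra factor $n$ on the right. For $\beta>1$, the growth $n^\sigma$
in \eqref{power} is attained by the shift on ${\mathbb Z}$, the example
considered in \cite[Section 6]{SS}.

The case $p=1$ suits Markov chains. If $P(x,y)$ is the probability of a step
from $y$ to $x$, then $\on{P}{1}=1$. So for
$P\in{\mathcal B}_{\infty,\alpha}$ with $\alpha>d+1$,
\[
P^n(x,y)\le C\big(n\|P\|_{{\mathcal B}_{\infty,\alpha}}\big)^\alpha
(1+\rho(x,y))^{-\alpha}.
\]
This gives \cite[Corollary 6.2]{SS} with $n^\alpha$ in place of
$n^{\alpha+1}$.

\begin{proof}[Proof of Theorem \ref{power.thm}]
Apply Proposition \ref{conj.prop} with $\varepsilon=\on{A}{p}/n$. Fix
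$x,y\in V$, and take $w=H(\cdot,x)^{1/p}H(\cdot,y)^{-1/p'}$. Then
$w(x)/w(y)=1/H(x,y)$. The weights cancel in matrix products, so
$(A^n)_w=(A_w)^n$. By \eqref{conj},
\[
\frac{|A^n(x,y)|}{H(x,y)}\le\on{A_w}{p}^n
\le\Big(1+\frac1{2n}\Big)^n\on{A}{p}^n\le2\on{A}{p}^n.
\]
Since $\bn{H}\le CN^\sigma$, this proves \eqref{power}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and S. Warzel, {\em Random Operators: Disorder
Effects on Quantum Spectra and Dynamics}, Amer. Math. Soc., 2015.

\bibitem{ABK} A. Aldroubi, A. Baskakov and I. Krishtal, Slanted matrices,
Banach frames, and sampling, {\em J. Funct. Anal.} {\bf 255} (2008),
1667--1691.

\bibitem{CJS} C. Cheng, Y. Jiang and Q. Sun, Spatially distributed sampling
and reconstruction, {\em Appl. Comput. Harmon. Anal.} {\bf 47} (2019),
109--148.

\bibitem{CT} J.-M. Combes and L. Thomas, Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators, {\em Comm. Math.
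Phys.} {\bf 34} (1973), 251--270.

\bibitem{CU} D. Cruz-Uribe, Extrapolation and factorization,
arXiv:1706.02620.

\bibitem{FS} Q. Fang and C. E. Shin, Norm-controlled inversion of Banach
algebras of infinite matrices, {\em C. R. Math. Acad. Sci. Paris} {\bf 358}
(2020), 407--414.

\bibitem{FSS} Q. Fang, C. E. Shin and Q. Sun, Polynomial control on weighted
stability bounds and inversion norms of localized matrices on simple graphs,
arXiv:1909.08409.

\bibitem{GK} K. Gr\"ochenig and A. Klotz, Norm-controlled inversion in smooth
Banach algebras, II, {\em Math. Nachr.} {\bf 287} (2014), 917--937.

\bibitem{Jaf} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees''
pr\`es de leur diagonale et quelques applications, {\em Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} {\bf 7} (1990), 461--476.

\bibitem{Jones} P. W. Jones, Factorization of $A_p$ weights, {\em Ann. of
Math.} {\bf 111} (1980), 511--530.

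\bibitem{Merz} K. Merz, A H\"ormander spectral multiplier theorem for
fractional Hardy operators, arXiv:2610.31532.

\bibitem{RdF} J. L. Rubio de Francia, Factorization theory and $A_p$ weights,
{\em Amer. J. Math.} {\bf 106} (1984), 533--547.

\bibitem{SS09} C. E. Shin and Q. Sun, Stability of localized operators,
{\em J. Funct. Anal.} {\bf 256} (2009), 2417--2439.

\bibitem{SS} C. E. Shin and Q. Sun, Polynomial control on stability,
inversion and powers of matrices on simple graphs, {\em J. Funct. Anal.}
{\bf 276} (2019), 148--182. Statements are numbered as in arXiv:1705.07385.

\bibitem{Sjo} J. Sj\"ostrand, Wiener type algebras of pseudodifferential
operators, {\em S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles},
1994--1995, Exp. IV, \'Ecole Polytechnique.

\bibitem{Sun05} Q. Sun, Wiener's lemma for infinite matrices with polynomial
off-diagonal decay, {\em C. R. Math. Acad. Sci. Paris} {\bf 340} (2005),
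567--570.

\bibitem{Sun11} Q. Sun, Wiener's lemma for infinite matrices II,
{\em Constr. Approx.} {\bf 34} (2011), 209--235.

\bibitem{Tes} R. Tessera, Left inverses of matrices with polynomial decay,
{\em J. Funct. Anal.} {\bf 259} (2010), 2793--2813.

\end{thebibliography}

\end{document}
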